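\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\simp}{\Delta^2}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{A short construction of exotic limit sets of\\ Teichm\"uller geodesics in the HHS boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mousley's theorem that the closure of any path in a 2-simplex is the limit set of a Teichm\"uller geodesic ray in the hierarchically hyperbolic space boundary of Teichm\"uller space. The proof realizes every nonempty compact connected subset of the simplex.
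\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S_g$ be the closed orientable surface of genus $g\geq 2$, and give its Teichm\"uller space $\T(S_g)$ the Teichm\"uller metric. This space is not Gromov hyperbolic \cite{MW}, but it is a hierarchically hyperbolic space (HHS) in the sense of Behrstock, Hagen, and Sisto \cite{BHS1,BHS2}. Durham, Hagen, and Sisto \cite{DHS} compactified every proper HHS by a boundary that generalizes the Gromov boundary. They asked what the limit sets of Teichm\"uller geodesics in this boundary are, and suggested that a ray could fail to converge because its relative speeds in disjoint subsurfaces oscillate. Mousley confirmed this in a strong form.

\begin{theorem}[Mousley \cite{Mousley}]\label{thm:main}
Let $\simp$ be the standard 2-simplex and let $\gamma\colon\R\to\simp$ be continuous. Then there are an embedding $\iota$ of $\simp$ in the HHS boundary of $\T(S_3)$ and a Teichm\"uller geodesic ray in $\T(S_3)$ whose limit set in that boundary is $\iota\big(\overline{\gamma(\R)}\big)$.
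\end{theorem}

Our purpose is to give a simpler proof. It allows any nonempty compact connected subset of $\simp$ in place of $\overline{\gamma(\R)}$. These conditions cannot be relaxed, since the limit set of a ray in a compact Hausdorff space always satisfies them.

The corresponding problem for Thurston's boundary is older. There a ray with uniquely ergodic vertical foliation converges, by Masur \cite{Masur}, while Lenzhen \cite{Lenzhen} found rays that do not. Further examples appear in \cite{CMW,LLR}, and the known limit sets include circles \cite{BLMR} and simplices \cite{LMR}.

\medskip
\noindent\textbf{Strategy for proving Theorem \ref{thm:main}:}
Like Mousley, we glue three flat tori along slits of irrational slope, following \cite{MT,Lenzhen,LMR}, and read the progress of the ray in each torus from the continued fraction of the slope. Two tasks remain, and we treat both differently.

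The first is to show that annuli do not contribute to the limit set. For this \cite{Mousley} uses the modulus estimates of Minsky \cite{Minsky92} and Rafi \cite{Rafi05} and the twisting theorem of Choi, Rafi, and Series \cite{CRS}. We use one explicit conformal metric to see that no curve becomes exponentially short. No separate bound on twisting is then needed, because a Lipschitz path that stays low in a horoball cannot get far from its starting point.

The second is to choose the slopes. In \cite{Mousley} their expansions consist of long constant blocks, which are synchronized across the three tori by estimating balance times. We instead prescribe the progress in each torus as a function of time, and a greedy rule produces a slope that follows this function with bounded error. The three slopes are chosen independently.

\medskip
Section \ref{sec:background} contains the definitions and all the facts that we quote. Section \ref{sec:form} computes the projections of the ray. In Section \ref{sec:main} we choose the slopes and prove Theorem \ref{thm:precise}, which contains Theorem \ref{thm:main}.

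\section{Background}\label{sec:background}

From now on $S=S_3$.

\medskip
\noindent\textbf{Notation:} Estimates written with $O(\cdot)$ or $o(\cdot)$ may depend on the ray under discussion, but they are uniform over all curves and subsurfaces.

\subsection{Curve graphs and horoballs}

A \emph{curve} is an isotopy class of essential simple closed curves. A \emph{subsurface} is an isotopy class of connected essential subsurfaces of $S$, other than a pair of pants. Each subsurface $Z$ has a curve graph $\C(Z)$, which is Gromov hyperbolic. A curve $\alpha$ \emph{cuts} $Z$ if it cannot be isotoped off $Z$, and it then has a projection $\pi_Z(\alpha)\subset\C(Z)$; see \cite{MM1,MM2}.

If $Z$ is an annulus with core $\alpha$, the \emph{combinatorial horoball} $\Ho_\alpha$ is the graph whose vertices are the pairs $(a,m)$, where $a$ is a vertex of $\C(Z)$ and the \emph{height} $m$ is a nonnegative integer. Edges join $(a,m)$ to $(a,m+1)$, and join $(a,m)$ to $(b,m)$ when $0<d_{\C(Z)}(a,b)\le e^m$.

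\subsection{Extremal length and Teichm\"uller geodesics}

Let $X\in\T(S)$, let $A\subset X$ be an annulus with core $\alpha$, and let $\rho$ be a conformal metric on $X$. The extremal length of $\alpha$ satisfies
\begin{equation}\label{eq:ext}
\frac{\ell_\rho(\alpha)^2}{\Area(\rho)}\ \le\ \Ext_X(\alpha)\ \le\ \frac1{\Mod(A)},
\end{equation}
where $\ell_\rho(\alpha)$ is the infimal $\rho$-length of a loop representing $\alpha$ and $\Mod(A)$ is the modulus of $A$. These are its two standard definitions, as a supremum over $\rho$ and as an infimum over $A$.

Applying $\mathrm{diag}(e^t,e^{-t})$, $t\ge0$, to the charts of a translation surface gives a unit speed Teichm\"uller geodesic ray $t\mapsto X_t$. Flat area is preserved, and from time $u$ to time $t\geq u$ flat lengths are multiplied by at least $e^{u-t}$. We write $\Ext_t$ for $\Ext_{X_t}$.

\subsection{The HHS structure}

We use the standard HHS structure on $\T(S)$ \cite[Theorem G]{BHS1}, which rests on \cite{Durham,EMR,MM2,Rafi07}. Each $X\in\T(S)$ has a short marking, whose base is a pants decomposition chosen greedily by extremal length. For non-annular $Z$, the set $\pi_Z(X)\subset\C(Z)$ is the projection of this base. For an annulus $Z$ with core $\alpha$, the set $\pi_Z(X)\subset\Ho_\alpha$ is the projection of the marking to $\C(Z)$, placed at height
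\begin{equation}\label{eq:height}
\max\big\{0,\ \lfloor\log(\epsilon_0/\Ext_X(\alpha))\rfloor\big\},
\end{equation}
where $\epsilon_0>0$ is a fixed constant. Let $d_Z(\cdot,\cdot)$ be the diameter of the union of two projections. \emph{For an annulus, $d_Z$ is always measured in the horoball.} We need two standard properties.

\begin{itemize}
\item[(P1)] There is $L\ge1$ such that $d_Z(X,X')\le L$ for all $Z$ whenever $X$ and $X'$ are at distance at most $1$.
\item[(P2)] If $\alpha$ cuts a non-annular subsurface $Z$ and $\Ext_X(\alpha)\le B$, then $d_Z(X,\alpha)$ is bounded in terms of $B$ alone.
\end{itemize}

Property (P1) is the HHS axiom that the projections are uniformly coarsely Lipschitz \cite{BHS2}. For (P2), recall that the base curves of a short marking have uniformly bounded extremal length (a form of Bers' theorem; see \cite{Minsky96,Rafi14}). The inequality $i(\alpha,\beta)^2\le\Ext_X(\alpha)\Ext_X(\beta)$ \cite[Lemma 5.1]{Minsky93} bounds their intersection numbers with $\alpha$, and intersection numbers bound projection distances \cite{MM1,MM2}.

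\subsection{The HHS boundary}

A point of $\partial\T(S)$ is a formal sum $p=\sum_{Y\in\mathcal Y}x_Y\eta_Y$. Here $\mathcal Y$ is a set of pairwise disjoint subsurfaces, the weights $x_Y$ are positive with sum $1$, and $\eta_Y$ lies in the Gromov boundary of the curve graph of $Y$, or of its horoball if $Y$ is an annulus. The space $\T(S)\cup\partial\T(S)$ is compact and Hausdorff \cite[Sections 2 and 3]{DHS}.

Fix a basepoint $X_0$. A basic neighborhood of $p$ is specified by $\epsilon>0$ and neighborhoods $U_Y$ of the $\eta_Y$. By \cite[Definitions 2.9 and 2.10]{DHS}, it contains the following points.

\begin{itemize}
\item[(N1)] Every $X\in\T(S)$ such that, for all $Y,Y'\in\mathcal Y$ and all $Z\notin\mathcal Y$,
\[
\pi_Y(X)\subset U_Y,\qquad
\left|\frac{d_Y(X_0,X)}{d_{Y'}(X_0,X)}-\frac{x_Y}{x_{Y'}}\right|<\epsilon,\qquad
\frac{d_Z(X_0,X)}{d_Y(X_0,X)}<\epsilon .
\]
\item[(N2)] Every boundary point in which each $\eta_Y$, $Y\in\mathcal Y$, occurs with a positive weight within $\epsilon$ of $x_Y$, and the other weights have sum less than $\epsilon$.
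\end{itemize}

Given disjoint non-annular $Y_0,Y_1,Y_2$ and points $\eta_i\in\partial\C(Y_i)$, the injection
\begin{equation}\label{eq:iota}
\iota\colon\simp\to\partial\T(S),\qquad \iota(x_0,x_1,x_2)=x_0\eta_0+x_1\eta_1+x_2\eta_2
\end{equation}
is continuous by (N2), so it is an embedding. The \emph{limit set} of a ray $t\mapsto X_t$ is the set of limits of convergent sequences $(X_{t_k})$ with $t_k\to\infty$.

\subsection{Continued fractions}

Let $\theta=[0;a_1,a_2,\dots]$ have convergents $p_n/q_n$, beginning with $p_{-1}/q_{-1}=1/0$ and $p_0/q_0=0/1$. For $n\ge0$ we have $0\le p_n\le q_n$ and (see \cite{Khinchin})
\begin{equation}\label{eq:cf}
q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad |p_nq_{n-1}-p_{n-1}q_n|=1,\qquad |q_n\theta-p_n|\le 1/q_{n+1}.
\end{equation}
Call $\theta$ \emph{admissible} if $a_n\ge2$ for all $n\geq1$. Slopes identify the curve graph of a one-holed torus with the Farey graph. The following fact is classical; compare \cite{Series}.

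\begin{lemma}\label{lem:farey}
The convergents of an admissible number form a geodesic ray in the Farey graph.
\end{lemma}

\begin{proof}
Consecutive convergents are adjacent by \eqref{eq:cf}. For $n\ge0$, the numbers $[0;a_1,\dots,a_n,y]$ with $1\le y\le\infty$ form an interval $I_n$ whose endpoints $p_n/q_n$ and $(p_n+p_{n-1})/(q_n+q_{n-1})$ span a Farey edge. No two of these intervals share an endpoint, since $q_n\le q_n+q_{n-1}<q_{n+1}$. The point $p_m/q_m$ lies in each of $I_0,\dots,I_m$, and Farey edges do not cross. So a path from $1/0$ to $p_m/q_m$ visits an endpoint of each of these intervals, and has at least $m+1$ edges.
\end{proof}

\subsection{Teichm\"uller geodesic rays from slit tori}

Fix $0<s<1$ and admissible numbers $\theta_0,\theta_1,\theta_2$. For each $i$, rotate a copy of $\R^2/\Z^2$ so that the direction $(1,\theta_i)$ is vertical, and cut a vertical slit of length $s$. Glue the three tori cyclically, the left side of each slit to the right side of the preceding one. The result is a translation surface of genus $3$. Let $\G\colon t\mapsto X_t$ be its ray.

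Let $Y_i$ be the $i$th torus minus its slit, and let $\beta_i$ be its boundary curve. The slits form a theta graph $\Sigma\subset S$, whose regular neighborhood is a pair of pants bounded by the $\beta_i$. Thus every non-annular subsurface other than $Y_0,Y_1,Y_2$ is cut by some $\beta_i$.

Let $p^i_n/q^i_n$ be the convergents of $\theta_i$, and let $\alpha^i_n$ be the curve in $Y_i$ given by the lattice vector $v^i_n=(q^i_n,p^i_n)$. For $n\geq 0$, by \eqref{eq:cf}, the horizontal and vertical components of $v^i_n$ at time $t$ have sizes at most $e^t/q^i_{n+1}$ and $\sqrt2\,q^i_ne^{-t}$. Hence
\begin{equation}\label{eq:short}
v^i_n\text{ has length at most $2$ at time $t$ whenever } q^i_n\le e^t\le q^i_{n+1}.
\end{equation}
For $t\geq 0$ we set
\[
n_i(t)=\max\{n: q^i_n\le e^t\}\qquad\text{and}\qquad w(t)=\max_i\big(t-\log q^i_{n_i(t)}\big).
\]

\section{Projections of the Teichm\"uller geodesic}\label{sec:form}

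In this section we show that $n_i(t)$ measures the progress of $\G$ in $\C(Y_i)$, and that all other projections grow sublinearly if $w(t)$ does. We begin with non-annular subsurfaces. The two annuli in the first proof are those used in \cite{Lenzhen,Mousley}.

\begin{lemma}\label{lem:nonannular}
For each $i$, the projection $\pi_{Y_i}(X_t)$ converges to a point $\eta_i\in\partial\C(Y_i)$, and
\[d_{Y_i}(X_0,X_t)=n_i(t)+O(1).\]
Every other non-annular subsurface $Z$ has $d_Z(X_0,X_t)=O(1)$.
\end{lemma}

\begin{proof}
Work in the $i$th flat torus at time $t$, and put $n=n_i(t)$. The slit is vertical of length $se^{-t}$, and the horizontal component of $v^i_n$ has size at most $1$. So the closed geodesics parallel to $v^i_n$ that meet the slit cover area at most $s$. The others form a cylinder in $Y_i$ of area at least $1-s$ and, by \eqref{eq:short}, circumference at most $2$. Thus $\Ext_t(\alpha^i_n)\le4/(1-s)$. By (P2), $\pi_{Y_i}(X_t)$ stays within bounded distance of $\alpha^i_{n_i(t)}$. Since $n_i(0)=0$ and $n_i(t)\to\infty$, Lemma \ref{lem:farey} gives both claims about $Y_i$.

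Every closed geodesic of the torus has length at least $e^{-t}$, so the open disk of radius $e^{-t}/2$ about the midpoint of the slit is embedded. Removing the concentric closed disk of radius $se^{-t}/2$ leaves an annulus with core $\beta_i$ and modulus $\frac1{2\pi}\log\frac1s$. So $\Ext_t(\beta_i)$ is bounded. Any other non-annular $Z$ is cut by some $\beta_i$, and (P2) gives
\[d_Z(X_0,X_t)\le d_Z(X_0,\beta_i)+d_Z(X_t,\beta_i)=O(1).\qedhere\]
\end{proof}

Next we bound the height of $\G$ in all horoballs at once. The proof is a length--area argument of the kind behind Minsky's estimates for expanding annuli \cite{Minsky92}.

\begin{lemma}\label{lem:height}
For every curve $\alpha$ and every $t\ge0$,
\[\log\frac1{\Ext_t(\alpha)}\le 2w(t)+\log(1+t)+O(1).\]
\end{lemma}

\begin{proof}
At time $\log q^i_n$, the lattice of the $i$th torus has a basis $v^i_{n-1},v^i_n$ of vectors of length at most $2$. This is clear for $n=0$ and follows from \eqref{eq:short} for $n\geq1$. Any nonzero lattice vector spans area at least $1$ with one of these two, so it has length at least $1/2$. Consequently, at time $t$ every closed geodesic in each of the three tori has length at least $\frac12e^{-w(t)}$.

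Let $r$ be the flat distance to $\Sigma$ at time $t$, and scale the flat metric by
\[\rho=\max\Big\{1,\ \frac1{r+e^{-t}}\Big\}.\]
In each torus, $r+e^{-t}$ is at least the distance $R$ to the midpoint of the slit. Using polar coordinates on a Dirichlet domain centered there, we get
\[
\Area(\rho)\le3\left(1+\int_0^1\frac{2\pi R\,dR}{\max\{R,e^{-t}\}^2}\right)=3(1+\pi+2\pi t).
\]

Now take a loop representing $\alpha$, of flat length $\ell$ at time $t$. We have $\ell\ge\sigma e^{-t}$, where $\sigma>0$ is the least flat length of a noncontractible loop in $S$ at time $0$. If $r\le\ell$ along the whole loop, then its $\rho$-length is at least
\[\frac{\ell}{\ell+e^{-t}}\ge\frac{\sigma}{\sigma+1}.\]
Otherwise the loop passes through a point where $r>\ell$. The closed ball of radius $\ell/2$ about that point contains the loop and misses $\Sigma$, so it is a ball in one of the tori. It is not an embedded disk, because the loop is essential. Hence $\ell\ge\frac12e^{-w(t)}$, and the $\rho$-length is at least this large since $\rho\geq1$. By \eqref{eq:ext},
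\[
\Ext_t(\alpha)\ge\frac{\min\big\{\frac{\sigma}{\sigma+1},\ \frac12e^{-w(t)}\big\}^2}{3(1+\pi+2\pi t)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:annular}
If $w(t)=o(t)$, then $d_Z(X_0,X_t)=o(t)$ uniformly over all annuli $Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:height} and \eqref{eq:height}, there is $h=h(t)=o(t)$ such that $\pi_Z(X_u)$ has height at most $h$ for all annuli $Z$ and all $u\in[0,t]$. For $t\ge1$, divide $[0,t]$ into at most $2t$ intervals of length at most $1$. Applying (P1) to each interval, we can join any vertex of $\pi_Z(X_0)$ to any vertex of $\pi_Z(X_t)$ by a path of at most $2Lt$ edges that never rises above height $h+L$.

Each edge of this path changes the $\C(Z)$-coordinate by at most $e^{h+L}$. So the $\C(Z)$-coordinates of its endpoints are at most $e^H$ apart, where
\[H=\lceil h+L+\log(2Lt)\rceil.\]
We can therefore also join the endpoints by climbing to height $H$, crossing at most one edge, and descending. Thus $d_Z(X_0,X_t)\le2H+1=o(t)$.
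\end{proof}

\section{Teichm\"uller geodesics with prescribed limit sets}\label{sec:main}

It remains to choose the functions $n_i(t)$. We first show that the denominators of a continued fraction can be made to follow a given schedule, by the familiar device of taking each partial quotient as large as the schedule permits.

\begin{lemma}\label{lem:greedy}
Let $f$ be an increasing $\frac12$-Lipschitz bijection of $[0,\infty)$. There is an admissible $\theta$ whose denominators satisfy $n-1<f(\log q_n)\le n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Put $Q_n=\exp(f^{-1}(n))$, so that $Q_0=1=q_0$ and $Q_{n+1}\ge e^2Q_n>3Q_n$. Suppose that $a_1,\dots,a_n$ have been chosen with $q_n\le Q_n$. Let $a_{n+1}$ be the largest integer for which $q_{n+1}=a_{n+1}q_n+q_{n-1}$ is at most $Q_{n+1}$. Then $a_{n+1}\ge2$, because $2q_n+q_{n-1}\le3Q_n$. By maximality, $q_{n+1}>Q_{n+1}-q_n>Q_n$. Hence $Q_n<q_{n+1}\le Q_{n+1}$, as required.
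\end{proof}

Next we move through the target set so slowly that averaging has no effect in the limit. A dense sequence with shrinking steps is also the starting point in \cite{Mousley}, and similar averaging is used to prescribe the limiting digit frequencies of a real number \cite{Volkmann}.

\begin{lemma}\label{lem:slow}
Let $K\subset\simp$ be nonempty, compact, and connected. There is a step function $c\colon[0,\infty)\to K$ that accumulates at every point of $K$ as $t\to\infty$ and satisfies
\[\frac1t\int_0^tc(u)\,du=c(t)+o(1).\]
\end{lemma}

\begin{proof}
Fix $P_0\in K$. Since $K$ is compact and connected, for each $m\geq1$ there is a finite sequence in $K$, with steps shorter than $1/m$, that begins and ends at $P_0$ and comes within $1/m$ of every point of $K$. Concatenating these gives a sequence $(P_k)_{k\ge0}$ that accumulates at every point of $K$ and has $|P_{k+1}-P_k|\to0$.

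Set $c(t)=P_{\lfloor\log(1+t)\rfloor}$. For fixed $\lambda\in(0,1]$, the indices of $c(\lambda t)$ and $c(t)$ tend to infinity and differ by at most $1+\log(1/\lambda)$, so $c(\lambda t)-c(t)\to0$. By dominated convergence,
\[\frac1t\int_0^tc(u)\,du-c(t)=\int_0^1\big(c(\lambda t)-c(t)\big)\,d\lambda\longrightarrow0.\qedhere\]
\end{proof}

Since the map $\iota$ of \eqref{eq:iota} is an embedding, Theorem \ref{thm:main} is the case $K=\overline{\gamma(\R)}$ of the following statement.

\begin{theorem}\label{thm:precise}
Let $K\subset\simp$ be nonempty, compact, and connected, and let $0<s<1$. There are admissible $\theta_0,\theta_1,\theta_2$ and points $\eta_i\in\partial\C(Y_i)$ for which the ray $\G$ has limit set
\[\iota(K)=\{x_0\eta_0+x_1\eta_1+x_2\eta_2:(x_0,x_1,x_2)\in K\}.\]
\end{theorem}

\begin{proof}
Take $c=(c_0,c_1,c_2)$ from Lemma \ref{lem:slow} and define
\[f_i(t)=\frac14\int_0^t\Big(c_i(u)+\frac1{\sqrt{1+u}}\Big)\,du.\]
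Each $f_i$ is an increasing $\frac12$-Lipschitz bijection of $[0,\infty)$, and $f_i(t)=\frac t4c_i(t)+o(t)$. Let $\theta_i$ be the number that Lemma \ref{lem:greedy} gives for $f_i$. With $n=n_i(t)$, we have
\[n-1<f_i(\log q^i_n)\le f_i(t)<f_i(\log q^i_{n+1})\le n+1.\]
Therefore $|n_i(t)-f_i(t)|<1$ and $f_i(t)-f_i(\log q^i_n)<2$. The slope of $f_i$ on $[0,t]$ is at least $1/(4\sqrt{1+t})$, so the second inequality gives $w(t)\le8\sqrt{1+t}$. Lemmas \ref{lem:nonannular} and \ref{lem:annular} now provide points $\eta_i\in\partial\C(Y_i)$ such that
\begin{equation}\label{eq:final}
\pi_{Y_i}(X_t)\to\eta_i,\qquad d_{Y_i}(X_0,X_t)=\frac t4\,c_i(t)+o(t),\qquad \sup_{Z\neq Y_0,Y_1,Y_2}d_Z(X_0,X_t)=o(t).
\end{equation}

Suppose that $t_k\to\infty$ and $c(t_k)\to x=(x_0,x_1,x_2)$. By \eqref{eq:final}, the ratio $4\,d_Z(X_0,X_{t_k})/t_k$ tends to $x_i$ if $Z=Y_i$, and tends to $0$ uniformly over the other $Z$. So (N1), with $\mathcal Y=\{Y_i:x_i>0\}$, shows that $X_{t_k}\to\iota(x)$.

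Every $x\in K$ arises from such a sequence, so $\iota(K)$ lies in the limit set. Conversely, suppose that $t_k\to\infty$ and $X_{t_k}\to\xi$. Along a subsequence $c(t_k)$ converges to some $x\in K$, and then $\xi=\iota(x)$ because the topology is Hausdorff.
\end{proof}

\end{document}
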